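# Stable vector bundles on algebraic surfaces: the dependence on the polarization

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine how large $c_2$ must be for a polarized algebraic surface to carry a stable vector bundle of given rank and determinant, up to an error which is linear in the rank and independent of the polarization and the determinant. When $p_g>0$, we also obtain unobstructed bundles which are stable for all polarizations at once.

## 1. Introduction

Let $X$ be a smooth complex projective surface and $L$ an ample divisor. Denote by $\mathcal M_L(r;c_1,c_2)$ the moduli space of slope-stable bundles of rank $r\ge2$ with Chern classes $c_1,c_2$. Li and Qin [12, Theorem 1.1] proved that for $c_2\ge\alpha(X,r,c_1,L)$ it contains a bundle $V$ with $h^2(X,\mathrm{ad}(V))=0$. Their $\alpha$ is of order $r^3L^2$, with $L$ very ample. Hirschowitz and Laszlo [7] found another proof. The stronger structure theorems of Gieseker and J. Li [6], O'Grady [16] and Langer [11] also have bounds depending on $L$. For $c_1=0$, bounds independent of $L$ are due to Taubes [18], Gieseker [5] and Artamkin [1]. For general $c_1$, some dependence on $L$ is unavoidable [12, Remark 2.13].

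Sharp existence results are known on special surfaces, such as $\mathbf P^2$ [4], K3 and abelian surfaces (see [22]), certain irrational ruled surfaces [21] and Hirzebruch surfaces [3]. In the first part of this paper, we find the dependence on $L$ for every surface. Put
$$\Delta=\frac1r\Big(c_2-\frac{r-1}{2r}c_1^2\Big).$$
A *ruling* of $X$ is the fiber class $f$ of a morphism to a curve with general fiber $\mathbf P^1$. Let $\theta_f$ be the fractional part of $(c_1\cdot f)/r$, and define
$$\lambda(L)=\lambda(L;r,c_1)=\sup_f\ \frac{\theta_f(1-\theta_f)}2\cdot\frac{L^2}{(L\cdot f)^2}.\tag{1.1}$$
If $X$ has no ruling, put $\lambda(L)=0$.

**Theorem 1.2.** *There is a constant $\delta$, depending only on $X$, such that the following holds for every ample $L$, every $r\ge2$, and all $c_1,c_2$.*

(i) *If $\Delta<\lambda(L)$, then $\mathcal M_L(r;c_1,c_2)$ is empty.*

(ii) *If $\Delta\ge\lambda(L)+\delta$, then $\mathcal M_L(r;c_1,c_2)$ is nonempty.*

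*When $K_X$ is ample, one can take $\delta=320K_X^2$.*

Thus the best bound for nonemptiness is
$$\alpha=\frac{r-1}{2r}c_1^2+r\lambda(L)+O_X(r).$$
It is bounded as $L$ varies if and only if $r$ divides $c_1\cdot f$ for every ruling $f$. In particular, it is always bounded on a surface of nonnegative Kodaira dimension. An error of order $r$ does occur: on $\mathbf P^2$, stable bundles with $c_1=0$ have $c_2\ge r$.

The closest earlier results are those of Yoshioka and of Coskun and Huizenga. On a $\mathbf P^1$-bundle over a curve of genus $g\ge1$ with invariant $e>2g-2$, and for $\theta_f\ne0$, Yoshioka [21] showed that semistable sheaves exist exactly when $\Delta\ge\lambda(L)$. Coskun and Huizenga [3] gave an algorithm for Hirzebruch surfaces, and proved that the bound there grows as $L$ moves away from $-K_X$. Part (i) is an application of an argument of Langer [10]; the main point is (ii).

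In section 2, we show that semistable sheaves with $\Delta>\chi(\mathcal O_X)$ continue to exist when the polarization moves in the direction $-K_X$. In section 3, we combine this with the minimal model program to estimate the least discriminant of a semistable sheaf. In section 4, an explicit deformation turns a semistable bundle into stable bundles, and Theorem 1.2 follows. None of these steps needs a bound on obstruction spaces.

In section 5, we turn to the obstruction space and prove our second main result.

**Theorem 1.3.** *Let $r\ge2$, and let $c_1$ be arbitrary.*

(i) *If $p_g>0$, there is a constant $\delta'$, depending only on $X$, such that whenever $\Delta\ge\delta'r$ there is a rank-$r$ bundle $V$ with Chern classes $c_1,c_2$ and $h^2(X,\mathrm{ad}(V))=0$ which is stable for every ample divisor.*

(ii) *If $K_X\cdot L\le0$ and $\Delta\ge\lambda(L)+\delta+1$, then $\mathcal M_L(r;c_1,c_2)$ contains a bundle $V$ with $h^2(X,\mathrm{ad}(V))=0$.*

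(iii) *The same holds if $L$ is very ample, $K_X\cdot L>0$ and $\Delta\ge\lambda(L)+\delta+1+r(K_X\cdot L+1)^2$.*

Parts (ii) and (iii) contain the theorem of Li and Qin. In rank two, Yamada [19] studied components which survive every change of polarization when $p_g>0$, and we claim no novelty for (i) when $r=2$.

One would like to have $h^2(X,\mathrm{ad}(V))=0$ for $\Delta\ge\lambda(L)+O_X(1)$ in all cases. We prove this only when $K_X\cdot L\le0$. For $p_g>0$ we lose a factor $r$. For $p_g=0$ and $K_X\cdot L>0$, the extra term needed for the vanishing still depends on $L$.

**Notations and conventions**

Stability means slope stability, and semistable sheaves are torsion-free. Polarizations may have rational coefficients. A sheaf of *type* $(r,c_1,c_2)$ is a torsion-free sheaf of rank $r$, determinant $\mathcal O_X(c_1)$ and second Chern class $c_2$. Passing to a subsheaf of colength $\ell$ raises $\Delta$ by $\ell/r$ and preserves (semi)stability. We use Bogomolov's inequality, $\Delta\ge0$ for sheaves semistable with respect to an ample divisor, and other standard facts from [8].

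$K=K_X$, $\chi=\chi(\mathcal O_X)$, and $\rho(X)$ is the Picard number;

$\nu(V)=c_1(V)/\mathrm{rank}(V)$ and $\mu_L(V)=\nu(V)\cdot L$;

the *$L$-width* of $V$ is the difference between its largest and smallest Harder-Narasimhan slopes;

$d(L)=d(L;r,c_1)$ is the least discriminant of an $L$-semistable sheaf of rank $r$ and determinant $c_1$ (it exists by [12], and is attained by a bundle);

$\Lambda=\frac1{r!}\mathrm{Num}(X)$;

$\kappa(L)=(K\cdot L)^2/L^2-K^2$.

By the Hodge index theorem, $\kappa(L)\ge0$, and $(\xi\cdot K)^2\le-\kappa(L)\,\xi^2$ whenever $\xi\cdot L=0$.

## 2. Semistable sheaves and change of polarization

### 2.1. Walls

Let $V$ have a filtration with torsion-free factors $F_i$ of ranks $r_i$. Put $p_i=r_i/r$, $\Delta_i=\Delta(F_i)$ and $\xi_{ij}=\nu(F_i)-\nu(F_j)$. Additivity of the Chern character and the Riemann-Roch formula give
$$\Delta(V)=\sum_ip_i\Delta_i-\frac12\sum_{i<j}p_ip_j\,\xi_{ij}^2,\tag{2.1}$$
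$$\chi(F_i,F_j)=r_ir_j\Big(\chi+\frac{\xi_{ij}\cdot K+\xi_{ij}^2}2-\Delta_i-\Delta_j\Big).\tag{2.2}$$

Let $M$ run over a compact set of classes with $M^2>0$. The forms $2(\xi\cdot M)^2/M^2-\xi^2$ are then uniformly positive definite. Hence, for any constant $c$, only finitely many $\xi\in\Lambda$ satisfy
$$|\xi\cdot M|\le c\ \text{ for some such }M,\qquad-\xi^2\le c.\tag{2.3}$$

The next three lemmas are standard wall-crossing arguments (compare [17, 13, 21, 10]).

**Lemma 2.4.** *Let $A,B$ be nef, and let $V$ be $A$-semistable but not $B$-semistable. Then there are a rational $t\in[0,1)$ and a saturated $F\subset V$ with $\mu_B(F)>\mu_B(V)$ such that $V$, $F$ and $V/F$ are semistable of the same slope for $(1-t)A+tB$.*

*Proof.* For a saturated $F$ with $b=\mu_B(F)-\mu_B(V)>0$, put $a=\mu_A(V)-\mu_A(F)\ge0$. The number $b$ takes finitely many values, and $a$ lies in a fixed discrete subgroup of $\mathbf Q$. Choose $F$ minimizing $t=a/(a+b)$. ∎

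**Lemma 2.5.** *Let $L_t=L+tN$, where $L$ is ample and $L_T$ is nef and big. For each type there is a finite set $\mathcal T\subset[0,T]$ of rational numbers, containing $0$ and $T$, with the following property. A sheaf of this type which is $L_s$-semistable for some $s\in[0,T]\setminus\mathcal T$ is semistable at both points of $\mathcal T$ adjacent to $s$.*

*Proof.* Besides $0$ and $T$, include every $t$ such that $\xi\cdot L_t=0\ne\xi\cdot N$ for some $\xi\in\Lambda$ with $-\xi^2\le2r^2\Delta$. This set is finite by (2.3). If the assertion failed, Lemma 2.4 would give a subsheaf $F$ and a value $t\notin\mathcal T$. By (2.1) and Bogomolov's inequality, $\xi=\nu(F)-\nu(V/F)$ would then show that $t\in\mathcal T$. ∎

**Lemma 2.6.** *Let $L$ be ample and $N\not\equiv0$ nef. Put $\gamma=L^2/(L\cdot N)^2$ if $N^2=0$, and $\gamma=0$ otherwise. Every $L$-semistable sheaf $V$ has a filtration with $N$-semistable factors $F_i$ such that $\Delta_i\ge0$ and*
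$$\Delta(V)\ge\sum p_i\Delta_i+\frac\gamma2\sum p_i\big(\mu_N(F_i)-\mu_N(V)\big)^2.$$

*Proof.* We use induction on the rank, and may assume that $V$ is not $N$-semistable. Lemma 2.4 gives $L'=L+tN$, with $t\ge0$, and $F\subset V$ such that $F$ and $V/F$ are $L'$-semistable of equal slope. The constant $\gamma'$ attached to $L'$ is at least $\gamma$. The class $\xi=\nu(F)-\nu(V/F)$ is orthogonal to $L'$, so $-\xi^2\ge\gamma'(\xi\cdot N)^2$ by the Hodge index theorem. Now apply the induction hypothesis to $F$ and $V/F$, and use (2.1). ∎

### 2.2. Reversing the Harder-Narasimhan filtration

Reversing an extension across a wall is a familiar operation [17, 13]. Here we apply it to a sheaf whose instability is as small as possible.

**Proposition 2.7.** *Let $L$ be ample. Suppose that some sheaf of type $(r,c_1,c_2)$ has $L$-width at most $e$, but that none is $L$-semistable. Then there is $\xi\in\Lambda$ with*
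$$0<\xi\cdot L\le e,\qquad-\xi^2\le r^2\Big(2|\Delta|+\frac{e^2}{L^2}\Big),\qquad\Delta\le\chi+\frac{\xi\cdot K}2+\max\Big(\frac{\xi^2}2,\frac{\xi^2}4\Big).$$

*Proof.* Only finitely many Harder-Narasimhan polygons lie on or below that of the given sheaf. Among the sheaves of our type with such a polygon, choose $V$ with a minimal one. Let $F_1,\dots,F_k$, $k\ge2$, be the double duals of its Harder-Narasimhan factors, ordered by decreasing slope. Let $\ell$ be the total colength of the factors in their double duals. Then $\Delta=\Delta(\bigoplus F_i)+\ell/r$.

Fix $i<j$ and a subsheaf $F_i'\subset F_i$ of colength $\ell$. We claim that $\mathrm{Ext}^1(F_i',F_j)=0$. Take any extension
$$0\to F_j\to U\to F_i'\to0,$$
and put $V'=U\oplus\bigoplus_{m\ne i,j}F_m$. This sheaf has our type. It has a filtration, beginning with $F_j\subset U$, whose factors are the semistable sheaves $F_i'$ and $F_m$ ($m\ne i$). So its polygon lies on or below that of $V$, and by minimality the two are equal.

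Hence $V'$ has a subsheaf $S$ with the rank and degree of $F_1\oplus\dots\oplus F_i$. The factors induced on $S$ must vanish for $m>i$ and have finite colength for $m\le i$. Thus $S\cap U$ maps isomorphically onto a subsheaf $S_i\subset F_i'$ of finite colength, and the extension splits over $S_i$. Since $F_j$ is locally free, $\mathrm{Ext}^1(F_i'/S_i,F_j)=0$. So the extension splits, proving the claim.

It follows that $\chi(F_i',F_j)\ge0$. By (2.2),
$$\Delta_i+\Delta_j+\frac\ell r\le\chi+\frac{\xi_{ij}\cdot K+\xi_{ij}^2}2\qquad(i<j).$$
Put $q=\sum_{i<j}p_ip_j$. For each $i$ we have $q\le(1-p_i^2)/2\le1-p_i$. Average the inequalities with the weights $p_ip_j/q$. The coefficient of $\Delta_i$ becomes $p_i(1-p_i)/q\ge p_i$, and $\Delta_i\ge0$. Using (2.1), we obtain
$$\Delta\le\chi+\sum_{i<j}\frac{p_ip_j}q\cdot\frac{\xi_{ij}\cdot K+(1-q)\xi_{ij}^2}2.$$
Since $0<q\le1/2$, some $\xi=\xi_{ij}$ satisfies the third inequality. The first is clear. The second follows from (2.1), because every $\xi_{ij}^2$ is at most $e^2/L^2$. ∎

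**Proposition 2.8.** *Let $L_t=L+tN$ be as in Lemma 2.5. Let $a\ge0$, and suppose that $\xi\cdot K\le a\sqrt{-\xi^2}$ whenever $\xi\cdot N<0$ and $\xi\cdot L_t=0$ for some $t\in[0,T]$. If there is an $L_T$-semistable sheaf with invariants $r,c_1,\Delta_0$, then*
$$d(L)\le\max\big(\Delta_0,\ \chi+1+a^2/4\big).$$
*One may always take $a^2=\max_t\kappa(L_t)$. If $N=K$, one may take $a=0$.*

*Proof.* Take the least $c_2$ with $\Delta\ge\Delta_0$ and $\Delta>\chi+a^2/4$. By Lemma 2.5, there is a least $t$ for which an $L_t$-semistable sheaf $V$ of this type exists. We must show that $t=0$.

Suppose that $t>0$. The $L_s$-width of $V$ is a convex function of $s$ which vanishes at $t$, so it is $O(\epsilon)$ at $s=t-\epsilon$. Apply Proposition 2.7 to $L_{t-\epsilon}$. By (2.3), one class $\xi$ occurs for arbitrarily small $\epsilon$. It satisfies $\xi\cdot L_t=0$ and $\xi\cdot N<0$. With $x=\sqrt{-\xi^2}$, we get
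$$\Delta\le\chi+\frac{ax}2-\frac{x^2}4\le\chi+\frac{a^2}4,$$
a contradiction. ∎

The special role of the direction $K$ in wall-crossing also appears in [21, 20, 3].

### 2.3. The adjoint path

We recall the minimal model program with scaling (see [9]). Let $L$ be ample, $L_t=L+tK$, and $T=\sup\{t:L_t\text{ is nef}\}$. If $T$ is finite, it is rational. One of the following cases occurs.

(A) $T=\infty$, so that $K$ is nef.

(B) $L_T\equiv0$, so that $X$ is a del Pezzo surface.

(C) $L_T\not\equiv0$ and $L_T^2=0$. By the base point free theorem, $L_T$ is a positive multiple of a ruling.

(D) $L_T^2>0$. The curves orthogonal to $L_T$ are disjoint $(-1)$-curves $E_i$. If $\varphi:X\to X'$ contracts them, then $L_T=\varphi^*L'$ with $L'$ ample.

In case (D), we start again from $(X',L')$. The polarized surfaces met along the way form the *adjoint path* of $(X,L)$. It ends in case (B) or (C) if $X$ is birationally ruled. Otherwise it ends in case (A), on the minimal model of $X$.

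**Lemma 2.9.** *If $(X',L')$ lies on the adjoint path of $(X,L)$, and $c_1'$ is the direct image of $c_1$, then*
$$d(L;r,c_1)\le\max\big(d(L';r,c_1'),\ \chi+1\big)+\frac{\rho(X)-\rho(X')}8.$$

*Proof.* Between contractions, use Proposition 2.8 with $N=K$. At a contraction, we may twist so that $c_1=\varphi^*c_1'-\sum k_iE_i$ with $0\le k_i<r$. Let $V'$ be an $L'$-semistable bundle. The kernel of a surjection $\varphi^*V'\to\bigoplus\mathcal O_{E_i}^{\oplus k_i}$ is $\varphi^*L'$-semistable and has determinant $c_1$. Its discriminant is $\Delta(V')+\sum k_i(r-k_i)/(2r^2)$, and each summand is at most $1/8$. ∎

## 3. The least discriminant of a semistable sheaf

### 3.1. Surfaces which are not ruled

We first treat a single polarization. The restriction argument and the elementary modifications in the next proof are O'Grady's [16].

**Lemma 3.1.** *Assume that $\chi\ge0$. Let $C\subset X$ be a smooth ample curve of genus $g<C^2$. For all $r$ and $c_1$,*
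$$d(C)\le d_0:=\chi+1+2C^2+|K\cdot C|+\kappa(C)/4.$$

*Proof.* We may assume that $r\ge2$. Consider the type with $\Delta=d(C)$. By minimality, all its semistable sheaves are locally free.

Case (a): one of them, $V$, has a restriction to $C$ which is not stable. Choose an exact sequence of bundles $0\to A\to V|_C\to B\to0$, of ranks $a,b>0$, with $\mu(A)\ge\mu(B)$. The bundle $V'=\ker(V\to B)$ has an exact sequence
$$0\to B(-C)\to V'|_C\to A\to0.$$
The Quot scheme of $V'|_C$ has a component through $[A]$ of dimension at least
$$\chi(B(-C),A)\ge ab(C^2+1-g)>ab.$$
Suppose that all quotients in this component were locally free. Evaluation at a point of $C$ would map it to a Grassmannian of dimension $ab$. This map would be finite, since by the rigidity lemma a complete connected family of locally free quotients which is constant at one point is constant. That is impossible.

So some quotient $A'$ has torsion. Then $V''=\ker(V'\to A')\otimes\mathcal O_X(C)$ has our type and is not locally free, and $V(-C)\subset V''\subset V(C)$. Its double dual contains a sheaf of type $(r,c_1,c_2-1)$ and width at most $2C^2$. Apply Proposition 2.7 to that type. Write $\xi=sC+\xi'$, with $0<s\le2$, $\xi'\cdot C=0$ and $\xi'^2=-x^2$. We get
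$$\Delta-\frac1r\le\chi+\frac{sK\cdot C+s^2C^2}2+\frac{x\sqrt{\kappa(C)}}2-\frac{x^2}4\le d_0-1.$$

Case (b): all the restrictions are stable. Then $\mathcal M_C(r;c_1,c_2)$ is the whole Gieseker moduli space. It is therefore projective, and its dimension is at least $2r^2\Delta-(r^2-1)\chi$ [8, §4.5]. We claim that the restriction map to the moduli space of stable bundles on $C$ is finite.

Let $\mathcal V$ be a family over a smooth complete connected curve $S$ whose restrictions to $C$ are all isomorphic to $W$. Fix $o\in S$. After twisting by a line bundle from $S$, we have $\mathcal V|_{C\times S}\cong W\boxtimes\mathcal O_S$. Since $H^0(C,\mathcal End(W)(-nC))=0$ for $n>0$, restriction to $o$ gives an isomorphism
$$H^1\big(C\times S,\mathcal End(W)(-nC)\boxtimes\mathcal O_S\big)\cong H^1\big(C,\mathcal End(W)(-nC)\big).$$
The obstruction to extending an isomorphism $V_o\boxtimes\mathcal O_S\cong\mathcal V$ from $nC\times S$ to $(n+1)C\times S$ lies in this group. It vanishes at $o$, where the isomorphism is the identity at each stage. So $V_o|_{nC}\cong V_s|_{nC}$ for all $n$ and $s$. For large $n$ this isomorphism lifts to $X$, and $V_o\cong V_s$. This proves the claim.

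Thus $2r^2\Delta-(r^2-1)\chi\le(r^2-1)(g-1)$, which implies $\Delta\le d_0$. ∎

**Proposition 3.2.** *Suppose that $X$ is obtained by $b$ blow-ups from a surface $X_0$ with nef canonical class. Fix a curve $C\subset X_0$ as in Lemma 3.1, with constant $d_0$. Then $d(L)\le d_0+b/8$ for all $L$, $r$ and $c_1$.*

*Proof.* Note that $\chi\ge0$, and that a general member of a large multiple of an ample class can serve as $C$. By Lemma 2.9, we may assume that $X=X_0$, and we may replace $L$ by $L+tK$ with $t$ large. Now
$$\kappa(L+tK)=\frac{(K\cdot L)^2-K^2L^2}{(L+tK)^2}$$
tends to zero, so we may assume that $\kappa(L)\le1$. The ample classes $M$ with $\kappa(M)\le\kappa(C)+1$ form a convex set, because $K\cdot M\ge0$ and $\sqrt{M^2}$ is concave. Apply Proposition 2.8 to the segment from $L$ to $C$, and then Lemma 3.1. ∎

### 3.2. Ruled surfaces

For a ruling $f$, put $s_f(L)=L^2/(L\cdot f)^2$.

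**Lemma 3.3.** *If $f$ is a ruling with $s_f(L)\ge1/4$, then*
$$d(L)\le\tfrac12\theta_f(1-\theta_f)s_f(L)+\rho(X)+9.$$

*Proof.* Scale $L$ so that $L\cdot f=1$, and put $L_t=L+tf$ for $t\ge0$. The surface is obtained from a $\mathbf P^1$-bundle with fiber $f$ by $b=\rho(X)-2$ blow-ups. Let $e_i$ be the total transforms of the exceptional curves, and put $a_i=L\cdot e_i\in[0,1]$. The classes $w_i=e_i-a_if$ have square $-1$ and form an orthogonal basis of $\langle L,f\rangle^\perp$. Write
$$K\equiv-2L_t+\beta_tf+w,\qquad w\in\langle w_1,\dots,w_b\rangle.$$
Since $|K\cdot w_i|=|2a_i-1|\le1$, we have $-w^2\le b$. From $4L_t^2-4\beta_t+w^2=K^2\le8-b$, we get $\beta_t\ge-2$.

Suppose that $\xi\cdot L_t=0$ and $\xi\cdot f<0$, and put $x=\sqrt{-\xi^2}$. Then $|\xi\cdot f|\le x/\sqrt{L_t^2}\le2x$, so $\xi\cdot K\le(4+\sqrt b)x$. As $\chi\le1$, Proposition 2.8 gives
$$d(L)\le\max\big(d(L_T),\ 10+b/2\big)\qquad\text{for all }T\ge0.\tag{3.4}$$

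Case (a): $\theta_f=0$. After a twist, $c_1\equiv mf+\sum m_ie_i$. Write $c_1$ as a sum of $r$ divisors whose coefficients are obtained by rounding $m/r$ and the $m_i/r$ up or down. The direct sum of the corresponding line bundles has discriminant at most $b/8$, and $L_T$-width at most $b+1$ for every $T$.

Take the least $c_2$ with $\Delta>1+b/4$, and let $T$ be large. If no sheaf of this type is $L_T$-semistable, Proposition 2.7 gives a class $\xi=uL_T+vf+\xi'$ with $\xi'\in\langle w_1,\dots,w_b\rangle$. We have
$$\xi^2=2u(\xi\cdot L_T)-u^2L_T^2+\xi'^2.$$
Here $u=\xi\cdot f\in\frac1{r!}\mathbf Z$, and $\xi^2$ is bounded below independently of $T$. Hence $u=0$. Then $v>0$, $\xi^2=-x^2\le0$ and $\xi\cdot K=-2v+\xi'\cdot w\le\sqrt b\,x$. So $\Delta\le\chi+b/4$, a contradiction. Thus $d(L_T)\le2+b/4$, and (3.4) gives $d(L)\le10+b/2$.

Case (b): $\theta=\theta_f>0$. Put $r'=\theta r$ and $r''=r-r'$. Write $c_1=c'+c''$ so that $c'/r'$ and $c''/r''$ have integral degree on $f$ and $\xi=c'/r'-c''/r''$ satisfies $\xi\cdot f=1$. Moving a divisor $D$ from $c''$ to $c'$ adds $(1/r'+1/r'')D$ to $\xi$, and this coefficient is at most $2$. Using first the $e_i$ and then $f$, we arrange that $|\xi\cdot w_i|\le1$ for all $i$ and that $T:=-\xi\cdot L\in[0,2)$. Then
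$$\xi\cdot L_T=0,\qquad-\xi^2\le L_T^2+b\le L^2+4+b.$$
By case (a), there are $L_T$-semistable sheaves with invariants $(r',c')$ and $(r'',c'')$ and discriminants at most $10+b/2$. Their direct sum is $L_T$-semistable. By (2.1), its discriminant is at most
$$10+\tfrac b2+\tfrac12\theta(1-\theta)(L^2+4+b)\le\tfrac12\theta(1-\theta)L^2+11+b.$$
We conclude by (3.4). ∎

**Theorem 3.5.** *There is a constant $\delta_0$, depending only on $X$, such that for all $L$, $r$ and $c_1$,*
$$\lambda(L)\le d(L)\le\lambda(L)+\delta_0.$$
*One can take $\delta_0=\rho(X)+10$ if $X$ is birationally ruled, and $\delta_0=d_0+b/8$ as in Proposition 3.2 otherwise.*

*Proof.* For the lower bound, apply Lemma 2.6 with $N=f$ a ruling. An $f$-semistable sheaf is semistable on the generic fiber, so its $f$-slope is an integer. A distribution on the integers whose mean has fractional part $\theta$ has variance at least $\theta(1-\theta)$. Together with Bogomolov's inequality, this gives $d(L)\ge\lambda(L)$.

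For the upper bound, Proposition 3.2 and Lemma 3.3 allow us to assume that $X$ is birationally ruled and that $s_f(L)<1/4$ for every ruling $f$. We claim that the adjoint path contains a pair $(X',L')$ such that either $X'=\mathbf P^2$, or $1/4\le s_f(L')\le2$ for some ruling $f$.

In case (B), a del Pezzo surface $X'\ne\mathbf P^2$ has a ruling, and $s_f(-K_{X'})=K_{X'}^2/4$ lies in this interval. In case (C), pull the final ruling $f$ back to all surfaces of the path. The function $s_f$ is continuous along the path. It starts below $1/4$, and it tends to infinity, since
$$s_f(af-\epsilon K_{X'})=\frac a\epsilon+\frac{K_{X'}^2}4.$$
This proves the claim.

On $\mathbf P^2$, Lemma 3.1 applied to a line gives $d(L')\le7$. Otherwise Lemma 3.3 gives $d(L')\le\rho(X')+10$. Now apply Lemma 2.9. ∎

## 4. Existence of stable bundles

Fix a very ample divisor $H$ on $X$, of sectional genus $g$. Most of this section is devoted to the following statement.

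**Proposition 4.1.** *Let $V$ be a bundle of rank $r\ge2$ which is semistable both for $L$ and for $L+tH$, for some $t>0$. For every $\ell\ge(r-1)(16g+4)$, there is an $L$-stable bundle of type $(r,c_1(V),c_2(V)+\ell)$.*

We shall glue $V$ anew along disjoint curves by unipotent transformations, chosen so that no subsheaf of the same slope survives.

### 4.1. Subsheaves of the same slope

Let $\Sigma$ be the set of saturated subsheaves $0\ne F\ne V$ with $\mu_L(F)=\mu_L(V)$. Every $F\in\Sigma$ satisfies $\mu_H(F)\le\mu_H(V)$.

**Lemma 4.2.** *There is a finite set $Z\subset X$ such that every $F\in\Sigma$ is a subbundle off $Z$ and is determined by its fiber $F(x)\subset V(x)$ at any one point $x\notin Z$. Moreover, $\Sigma$ is a finite union of projective varieties, and $F(x)$ depends continuously on $(F,x)$.*

*Proof.* Take a filtration $V_i$ of $V$ with stable factors $G_i$ of slope $\mu_L(V)$. Let $Z$ be the set where some $G_i$ is not locally free. For $F\in\Sigma$, put $F_i=F\cap V_i$. By stability, $F_i/F_{i-1}$ is zero or has finite colength in $G_i$. If $F_{i-1}$ is a subbundle off $Z$, then $F_i/F_{i-1}$ is reflexive there, being saturated in $V/F_{i-1}$. So it is $0$ or $G_i$ off $Z$. By induction, $F$ is a subbundle off $Z$. We also see that $\det F$ belongs to a finite list of line bundles.

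For $F,F'\in\Sigma$, both $F\cap F'$ and the saturation of $F+F'$ belong to $\Sigma\cup\{0,V\}$, and $F+F'$ has finite colength in its saturation. Off $Z$, the sheaf $F+F'\cong(F\oplus F')/(F\cap F')$ is locally free. Hence it is saturated there, and is a subbundle. So $F(x)=F'(x)$ implies $F=F'$.

Finally, the members of $\Sigma$ of rank $s$ and determinant $A$ correspond to the nonzero decomposable maps $A\to\wedge^sV$, up to scalars. These form a closed subset of a projective space, and none of them vanishes at a point off $Z$. ∎

Blow up the base points of a general pencil in $|H|$, chosen with base points off $Z$. We obtain $Y\to X$ and a fibration $\pi:Y\to\mathbf P^1$. The exceptional curves are sections; call one of them $\sigma$. We keep the notation $V$ for the pull-back to $Y$.

Let $0=A_0\subset A_1\subset\dots\subset A_n=V$ extend the Harder-Narasimhan filtration on the generic fiber. Choose a dense open set $U\subset\mathbf P^1$ over which the fibers are smooth and miss $Z$, and over which the $A_j$ are subbundles inducing the Harder-Narasimhan filtration on every fiber. Let $Y^0$ be $\pi^{-1}(U)$ with the exceptional curves removed.

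Call a pair $(x,u)$ *admissible* if $x\in Y^0$ and $u$ is an endomorphism of $V(x)$ which has rank one, has square zero, and preserves every $A_j(x)$.

**Lemma 4.3.** *There are admissible pairs $(x_k,u_k)$, $k=1,\dots,m$, with $1\le m\le2(r-1)$ and with the $x_k$ on distinct fibers, such that no $F\in\Sigma$ satisfies $u_kF(x_k)\subset F(x_k)$ for all $k$.*

*Proof.* Fix $x\in Y^0$ and a basis of $V(x)$ adapted to the flag $A_j(x)$. Take the $r-1$ elementary matrices $E_{i,i+1}$. Add the $r-n$ matrices $E_{i+1,i}$ for which $i$ is not the rank of any $A_j$. The only subspaces invariant under all of these are the $A_j(x)$.

By Lemma 4.2, for each $0<j<n$ at most one $F\in\Sigma$ has $F(x)=A_j(x)$. On a fiber, $A_j$ has slope greater than $\mu_H(V)$, while $F$ does not. So $F(x')\ne A_j(x')$ for some $x'\in Y^0$, and some admissible pair at $x'$ fails to preserve $F(x')$. Add one such pair for each of these $F$. We now have at most $2(r-1)$ pairs which together exclude every member of $\Sigma$.

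Since $\Sigma$ is compact, this property persists under small displacements of the pairs. We may therefore move them to distinct fibers. ∎

### 4.2. Construction of a family of bundles

**Lemma 4.4.** *Let $(x,u)$ be admissible. Let $C$ be the fiber through $x$, and $z$ a local parameter at $\pi(x)$. For each $l\ge8g+2$, there are a set $D\subset C\cap Y^0$ of $l$ points, containing $x$, and a rational endomorphism $w$ of $V$ of rank one and square zero, such that:*

(i) *$zw$ is regular at the points of $C\setminus D$;*

(ii) *at each point of $D$ there are local coordinates $(y,z)$ such that $yzw$ is regular and nonzero there, and its value at $x$ is $u$.*

*Proof.* Write $u=v\otimes\eta$, and let $j$ be the least index with $v\in A_j(x)$. Then $\eta$ vanishes on $v$ and on $A_{j-1}(x)$. Choose a covector $\eta'$ vanishing on $A_{j-1}(x)$ with $\eta'(v)=1$.

Let $\mu$ be the slope of $A_j/A_{j-1}$ on $C$. Put $a=\lceil2g-\mu\rceil$ and $a'=\lceil2g+\mu\rceil$. On $C$, all Harder-Narasimhan slopes of $A_j(a\sigma)$ and of $(V/A_{j-1})^*(a'\sigma)$ are at least $2g$. So these bundles are globally generated on $C$ and have vanishing $H^1$ there. By base change, $v$, $\eta$ and $\eta'$ extend to sections on a neighborhood of $C$. Put
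$$\tilde u=v\otimes\big(\eta'(v)\,\eta-\eta(v)\,\eta'\big).$$
Then $\tilde u^2=0$ and $\tilde u(x)=u$. Near $C$, its only pole is along $\sigma$, of order at most $2(a+a')\le8g+2\le l$.

The system $|l\sigma|_C-x|$ has no base points. So $|l\sigma|_C|$ contains a reduced divisor $D$ through $x$ which avoids the exceptional curves and the zeros of $\tilde u|_C$. Extend its equation to a section $y$ of $\mathcal O_Y(l\sigma)$ near $C$, and put $w=\tilde u/(yz)$. ∎

Write $\ell=l_1+\dots+l_m$ with $l_k\ge8g+2$. Applying Lemma 4.4 to the pairs of Lemma 4.3, we get $C_k$, $D_k$ and $w_k$. Let $\tau$ be the coordinate on $\mathbf A^1$. We define a sheaf $\mathcal V$ of rational sections of $V$ on $Y\times\mathbf A^1$. A section of $\mathcal V$ is a rational section $s$ which is regular off the divisors $C_k\times\mathbf A^1$ and such that $(1-\tau w_k)s$ is regular at the generic point of $C_k\times\mathbf A^1$.

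Off the $C_k$, we have $\mathcal V=V$. Near a point of $C_k\setminus D_k$, we have $\mathcal V=(1+\tau w_k)V$. Near a point of $D_k$, choose a frame $e_1,\dots,e_r$ in which $w_k=E_{12}/(yz)$. There $\mathcal V$ is the direct sum of $\langle e_3,\dots,e_r\rangle$ and
$$\{(a/z)e_1+be_2:\ ya-\tau b\in(z)\}.$$
This is the module of syzygies of the regular sequence $(y,\tau,z)$. It has generators and a single relation
$$s_1=(\tau/z)e_1+ye_2,\quad s_2=e_1,\quad s_3=ze_2,\qquad zs_1-\tau s_2-ys_3=0.$$

Thus $\mathcal V$ is coherent and flat over $\mathbf A^1$, and $\mathcal V_\tau$ is locally free for $\tau\ne0$. The sheaf $\mathcal V_0$ is a subsheaf of $V$, of colength one at each point of $\bigcup D_k$ and equal to $V$ elsewhere. So $c_2(\mathcal V_\tau)=c_2(V)+\ell$. Since $\det(1+\tau w_k)=1$, the determinant is constant.

The sheaf $\mathcal V_0$ is trivial on the exceptional curves, hence so is $\mathcal V_\tau$ for general $\tau$. Such a $\mathcal V_\tau$ is the pull-back of a bundle $W_\tau$ on $X$, of type $(r,c_1(V),c_2(V)+\ell)$.

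### 4.3. $L$-Stability of the bundles $W_\tau$

The next lemma completes the proof of Proposition 4.1.

**Lemma 4.5.** *For very general $\tau$, the bundle $W_\tau$ is $L$-stable.*

*Proof.* Suppose not. There are countably many relative Quot schemes of $\mathcal V$, each projective over $\mathbf A^1$. So there are a smooth curve $S$, a nonconstant map $S\to\mathbf A^1$, a point $o\in S$ over $0$, and a subsheaf $\mathcal F\subset\mathcal V_S$ with $S$-flat quotient, whose fibers have rank strictly between $0$ and $r$ and $L$-slope at least $\mu_L(V)$. As $V$ is semistable, $\mathcal F_o$ agrees with some $F\in\Sigma$ outside the exceptional curves and a finite set.

Fix $k$. Take a small polydisc around $x_k$, with the coordinates $(y,z)$ of Lemma 4.4, and split $V=F\oplus G$ on it. Choose a coordinate $s$ at $o$ with $\tau=s^p$, and work modulo $s^{p+1}$. On the punctured polydisc, $\mathcal F$ is a subbundle, by flatness of the quotient. On $\{z\ne0\}$ it is the graph of a map $\phi:F\to G$. On $\{y\ne0\}$ it is the image under $1+s^pw_k$ of the graph of a map $\psi:F\to G$. Both maps are divisible by $s$. Comparing the coefficients of $s^p$ on the overlap, we find
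$$\phi_p-\psi_p=\frac{\bar u}{yz},$$
where $\bar u:F\to G$ is the regular map induced by $yzw_k$.

The Laurent series of $\phi_p$ has no negative powers of $y$, and that of $\psi_p$ has none of $z$. The coefficient of $y^{-1}z^{-1}$ therefore gives $\bar u(x_k)=0$. Thus $u_kF(x_k)\subset F(x_k)$ for every $k$, contradicting Lemma 4.3. ∎

We can now prove the first main result.

**Theorem 4.6.** *Theorem 1.2 holds with $\delta=\delta_0+16g+4$.*

*Proof.* Part (i) is contained in Theorem 3.5. For (ii), note that (1.1) gives
$$\lambda(L+tH)\le\lambda(L)\,\frac{(L+tH)^2}{L^2}.$$
Choose $t>0$ so small that $\lambda(L+tH)\le\lambda(L)+(16g+4)/r$. Only finitely many types with the given $r,c_1$ have discriminant in $[0,\lambda(L)+\delta]$. By Lemma 2.5, we may assume that for these types every $(L+tH)$-semistable sheaf is $L$-semistable.

Theorem 3.5 gives an $(L+tH)$-semistable bundle $V$ with $\Delta(V)\le\lambda(L+tH)+\delta_0$, and $V$ is also $L$-semistable. If $\Delta\ge\lambda(L)+\delta$, then
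$$c_2-c_2(V)=r\big(\Delta-\Delta(V)\big)\ge(r-1)(16g+4),$$
and Proposition 4.1 applies.

If $K$ is ample, then $5K$ is very ample by Bombieri's theorem, and $\chi\le K^2/2+3$ by Noether's inequality (see [2]). Take $C$ and $H$ in $|5K|$. Then $g=15K^2+1$ and $\delta_0=\chi+1+55K^2$. Hence $\delta=\chi+295K^2+21\le320K^2$. ∎

## 5. Vanishing of $h^2(X,\mathrm{ad}(V))$

### 5.1. Two lemmas

The first lemma is essentially due to Artamkin [1]; see also [7].

**Lemma 5.1.** *Let $V$ be a bundle of rank $r\ge2$, and let $\ell>h^2(X,\mathrm{ad}(V))$. Let $V_1$ be the kernel of a general surjection from $V$ to the structure sheaf of $\ell$ general points. Then $V_1$ belongs to a flat family, with smooth irreducible base and surjective Kodaira-Spencer maps, whose general member $W$ is locally free and satisfies $h^2(X,\mathrm{ad}(W))=0$.*

*Proof.* The trace-free part of $\mathrm{Ext}^2(V_1,V_1)$ is dual to the space of sections of $\mathrm{ad}(V)\otimes K$ which preserve the $\ell$ chosen hyperplanes. A nonzero section is not scalar at a general point. So each general condition lowers the dimension until it is zero, and any $\ell-1$ of our conditions already suffice. Obstructions are trace-free ([1], [8, §4.5]). A neighborhood of $V_1$ in a suitable Quot scheme is therefore a smooth base with surjective Kodaira-Spencer maps. By semicontinuity, only local freeness remains to be proved.

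Let $x$ be one of the points, and let $V_2\supset V_1$ be obtained by omitting the condition at $x$. Consider the exact sequence
$$\mathrm{Ext}^1(V_1,V_1)\to\mathrm{Ext}^2(\mathbf C_x,V_1)\to\mathrm{Ext}^2(V_2,V_1)\to\mathrm{Ext}^2(V_1,V_1).$$
The last map is dual to the inclusion
$$\mathrm{Hom}(V_1,V_1\otimes K)\subset\mathrm{Hom}(V_1,V_2\otimes K)=\mathrm{Hom}(V_2,V_2\otimes K),$$
and both sides equal $H^0(K)$. So the first map is surjective. Its target is the local deformation space $\mathcal Ext^1(V_1,V_1)_x$.

Near $x$, the sheaf $V_1$ is the cokernel of $(y,z,0,\dots,0):\mathcal O\to\mathcal O^{r+1}$. Along some arc in the base, this map becomes $(y,z,\tau,0,\dots,0)$ to first order. The cokernel is then locally free near $x$ for small $\tau\ne0$. As this holds for every $x$, the general member is locally free. ∎

The determinant may vary in this family. It can be restored by a twist, since $\mathrm{Pic}^0(X)$ is divisible.

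**Lemma 5.2.** *Let $H$ be very ample with $K\cdot H\ge0$, and let $F$ be $H$-semistable of rank $s$. Then $\dim\mathrm{Hom}(F,F)\le s^2$ and $\dim\mathrm{Ext}^2(F,F)\le s^2(K\cdot H+1)^2$.*

*Proof.* Let $U$ be a semistable bundle of slope $\mu\ge0$. The subsheaf generated by its sections has slope at most $\mu$, and restricts to a globally generated bundle on a general curve in $|H|$. The number of sections of such a bundle is at most its rank plus its degree. Hence
$$h^0(U)\le h^0(U(-H))+(\mu+1)\,\mathrm{rank}(U).$$
Iterating gives $h^0(U)\le(\mu+1)^2\,\mathrm{rank}(U)$. Apply this to the semistable bundles $\mathcal End(F^{**})$ and $\mathcal End(F^{**})\otimes K$, and use Serre duality. ∎

*Proof of Theorem 1.3* (ii) *and* (iii). Let $V$ be an $L$-stable bundle. If $K\cdot L\le0$, stability gives $h^2(X,\mathrm{ad}(V))\le1$, and we put $\ell=2$. In case (iii), put $\ell=r^2(K\cdot L+1)^2+1$, which exceeds $h^2(X,\mathrm{ad}(V))$ by Lemma 5.2. In both cases, Theorem 1.2 provides a stable bundle of type $(r,c_1,c_2-\ell)$. Apply Lemma 5.1 and the openness of stability. ∎

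### 5.2. Surfaces with $p_g>0$

We use Mukai's two-form [14] in the manner of Mumford's theorem on zero-cycles [15]. Fix $0\ne\omega\in H^0(K)$, with divisor $D$. For a sheaf $F$, define
$$\Omega_F(a,b)=\int_X\omega\wedge\mathrm{Tr}(a\circ b),\qquad a,b\in\mathrm{Ext}^1(F,F).$$
In a flat family over a smooth base, pull this form back by the Kodaira-Spencer map. Up to a constant, the result is the pairing of $\omega$ with a Künneth component of $\mathrm{ch}_2$ of the family, computed from the Atiyah class [8, §§10.1, 10.3]. It is therefore additive in exact sequences of flat families.

*Proof of Theorem 1.3* (i). Fix a very ample $H$. The letter $c$ denotes constants depending only on $X$ and our fixed choices.

Fix a basis of $\mathrm{Num}(X)$. Write $c_1=D_1+\dots+D_r$ so that, in each coordinate, the $D_i$ differ by at most one. Put $V_0=\bigoplus\mathcal O_X(D_i)$. The line bundles $\mathcal O_X(D_i-D_j)$ lie in a bounded family independent of $r$ and $c_1$. So $\Delta(V_0)$ and the $H$-width of $V_0$ are at most $c$, and
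$$h^2(X,\mathrm{ad}(V_0))\le cr^2,\qquad h^0(D,\mathcal End(V_0)\otimes K|_D)\le cr^2.$$

If $\delta'$ is large and $\Delta\ge\delta'r$, we can apply Lemma 5.1 to $V_0$, with $\ell=c_2-c_2(V_0)$ points off $D$. By semicontinuity, there is a dense open subset $S$ of the base whose members $V$ are bundles of $H$-width at most $c$, with
$$h^2(X,\mathrm{ad}(V))=0,\qquad h^0(D,\mathcal End(V)\otimes K|_D)\le cr^2.$$
By Serre duality, the kernel of $\Omega_V$ is the kernel of
$$\omega:H^1(\mathcal End(V))\to H^1(\mathcal End(V)\otimes K).$$
This is a quotient of $H^0(D,\mathcal End(V)\otimes K|_D)$. Since $h^1(\mathcal End(V))\ge r^2(2\Delta-\chi)$, we obtain
$$\mathrm{rank}\,\Omega_V\ge2r^2\Delta-cr^2.\tag{5.3}$$

Suppose that a member $V$ is not stable for some ample divisor. We claim that it has a filtration with at least two factors $F_i$, all $H$-semistable, such that
$$\sum p_i\Delta_i\le\Delta+c.\tag{5.4}$$
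If $V$ is not $H$-semistable, take its Harder-Narasimhan filtration. Then (5.4) follows from (2.1), the bound on the width, and the Hodge index theorem. If $V$ is $H$-semistable, then by Lemma 2.4 it is strictly semistable for some ample $L'$. So it is an extension of two $L'$-semistable sheaves of equal slope. Apply Lemma 2.6 with $N=H$ to both, and use (2.1). This proves the claim.

Such filtrations are parametrized by open subsets of countably many relative flag schemes over $S$. Suppose that one of them dominates $S$. By generic smoothness, there is a smooth morphism $S'\to S$, with $S'$ nonempty, over which the family has a flat filtration of this kind. Additivity of the two-form, Lemma 5.2 and (5.4) give
$$\mathrm{rank}\,\Omega_V\le\sum_i\dim\mathrm{Ext}^1(F_i,F_i)\le\sum_ir_i^2(2\Delta_i+c)\le2r(r-1)\Delta+cr^2.$$
The last step uses $r_i\le r-1$ and $\Delta_i\ge0$. Comparing with (5.3), we get $\Delta\le cr$, which is false when $\delta'$ is large.

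So none of these schemes dominates $S$, and a very general member of the family is stable for every ample divisor. A twist gives it the determinant $c_1$. ∎
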